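\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{defn}{Definition}[section]
\newtheorem{Conj}{Conjecture}[section]
\newtheorem{pro}{Proposition}[section]
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Tr}{\operatorname{Tr}}
\allowdisplaybreaks

\begin{document}
\title{Equiangular lines and the threshold $3/\sqrt2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ge and Liu proved that a fixed $\lambda<3/\sqrt2$ has bounded multiplicity as the second largest eigenvalue of connected graphs of bounded degree, and asked how far this range extends. We show that $3/\sqrt2$ is the exact threshold. Below it the multiplicity is $O(\Delta)$, uniformly in $\lambda$, where $\Delta$ is the maximum degree. For a dense set of $\lambda$ above it, the multiplicity can be $n^{1-o(1)}$ on $n$ vertices. Equiangular lines have the same threshold. Below it, the theorem of Ge and Liu holds with absolute constants. Above it, for a dense set of angles of infinite spectral radius order, the maximum number of lines in $\mathbb R^d$ exceeds $d$ by at least $d^{1/2-\varepsilon}$ and at most $d^{1-c}$.
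\end{abstract}

\section{Introduction}
Lines through the origin of $\mathbb R^d$ are equiangular if every two of them form the same angle. For $\alpha\in(0,1)$, write $N_\alpha(d)$ for the largest number of such lines with angle $\arccos\alpha$. The study of $N_\alpha(d)$ began with Lemmens and Seidel \cite{LS}. Bukh \cite{Bukh} showed that it grows linearly in $d$, and Balla, Dr\"axler, Keevash and Sudakov \cite{BDKS} bounded the growth rate independently of $\alpha$. Jiang and Polyanskii \cite{JP} related this rate to the following parameter.

\begin{defn}[Spectral radius order]
For $\lambda>0$, let $\kappa(\lambda)$ be the least order of a graph whose largest adjacency eigenvalue is $\lambda$, with $\kappa(\lambda)=\infty$ if there is no such graph.
\end{defn}

The growth rate was determined by Jiang, Tidor, Yao, Zhang and Zhao.

\begin{theorem}[{\cite[Theorem 1.2]{JTYZZ}}]
Put $\lambda=\frac{1-\alpha}{2\alpha}$ and $\kappa=\kappa(\lambda)$. If $\kappa<\infty$, then $N_\alpha(d)=\lfloor\frac{(d-1)\kappa}{\kappa-1}\rfloor$ for all large $d$. If $\kappa=\infty$, then $N_\alpha(d)=d+o(d)$.
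\end{theorem}

The range of $d$ in the first case has been enlarged in \cite{Balla,BB}, and there are sharper results for particular angles; see \cite{GL2} and its references. In the second case the error term is $O_\alpha(d/\log\log d)$, and much more was expected.

\begin{Conj}[\cite{JP,JTYZZ}]\label{conj}
If $\kappa=\infty$, then $N_\alpha(d)=d+O_\alpha(1)$.
\end{Conj}

Schildkraut \cite{Sch} disproved this for infinitely many large $\lambda$, obtaining an excess of order at least $\log\log d$. On the other side, Ge and Liu \cite{GL} proved it for $\lambda<3/\sqrt2$. More precisely, for $\lambda\le\lambda_0<3/\sqrt2$ they showed that the formula for finite $\kappa$ holds once $d>C_{\lambda_0}\kappa$, and that $N_\alpha(d)=d+O_{\lambda_0}(1)$ if $\kappa=\infty$. Their constants tend to infinity as $\lambda_0\to3/\sqrt2$.

We remove the dependence on $\lambda_0$ and show that the range cannot be extended.

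\begin{theorem}\label{thm:main}
Let $\alpha\in(0,1)$, $\lambda=\frac{1-\alpha}{2\alpha}$ and $\kappa=\kappa(\lambda)$.
\begin{itemize}
\item[(a)] If $\lambda\le3/\sqrt2$ and $\kappa<\infty$, then $N_\alpha(d)=\lfloor\frac{(d-1)\kappa}{\kappa-1}\rfloor$ for all $d\ge30000\kappa$.
\item[(b)] If $\lambda\le3/\sqrt2$ and $\kappa=\infty$, then $d\le N_\alpha(d)\le d+30000$ for all $d$, and $N_\alpha(d)\le d+3$ for all sufficiently large $d$.
\item[(c)] For every $\varepsilon>0$ there is a dense set of $\lambda\in(3/\sqrt2,\infty)$ for which $\kappa=\infty$ and, with some $c=c(\lambda)>0$,
\[d+d^{1/2-\varepsilon}\le N_\alpha(d)\le d+d^{1-c}\quad\text{for all sufficiently large }d.\]
\end{itemize}
\end{theorem}

Thus the set of $\lambda$ for which Conjecture \ref{conj} fails has closure exactly $[3/\sqrt2,\infty)$.

Behind these questions lies the multiplicity of the second largest eigenvalue $\lambda_2$ of a connected $n$-vertex graph of bounded degree. It is $O(n/\log\log n)$ by \cite{JTYZZ}; see \cite{MRS,BB} for refinements. The largest multiplicity previously constructed, to our knowledge, is $\sqrt{n/\log_2 n}$, by Haiman, Schildkraut, Zhang and Zhao \cite{HSZZ}. When the value of $\lambda_2$ is fixed, as in \cite[Question 6.4]{JTYZZ}, it is of order $\log\log n$ \cite{Sch}. Ge and Liu \cite{GL} asked for the largest interval $(0,a)$ in which every fixed value has bounded multiplicity, and proved $a\ge3/\sqrt2$. Our second theorem gives $a=3/\sqrt2$, and shows that the upper bound of \cite{JTYZZ} admits no power saving, even for a fixed eigenvalue.

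\begin{theorem}\label{thm:multi}
\begin{itemize}
\item[(a)] If $G$ is connected with maximum degree $\Delta$ and $\lambda_2(G)\le3/\sqrt2$, then $\lambda_2(G)$ has multiplicity at most $\max\{6\Delta,1400\}$.
\item[(b)] There is a dense set of $\lambda\in(3/\sqrt2,\infty)$ with the following property. For every large $n$, some connected graph with at most $n$ vertices and maximum degree at most $\lambda^2$ has second largest eigenvalue $\lambda$ with multiplicity $n^{1-o(1)}$.
\item[(c)] For every large $n$, some connected graph with at most $n$ vertices and maximum degree $3$ has second eigenvalue multiplicity at least $n\exp\bigl(-O(\sqrt{\log n\log\log n})\bigr)$.
\end{itemize}
\end{theorem}

We do not determine the correct exponent in Theorem \ref{thm:main} (c), nor do we decide Conjecture \ref{conj} for each individual $\lambda>3/\sqrt2$. The numerical constants are not optimized.

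Theorem \ref{thm:multi} (a) builds on the idea of Ge and Liu that a connected subgraph with two cycles has spectral radius at least $3/\sqrt2$. We add a counting argument in the style of Erd\H os and P\'osa \cite{EP}. The main new tool is a graph of maximum degree $3$ with $D$ special vertices on which the resolvent has the form $aI+bJ$, exactly as on the leaves of a star. It allows us to replace vertices of large degree, at polynomial cost, without losing any multiplicity. Symmetry and long paths were used for a related purpose in \cite{HSZZ}.

We apply this tool to matrices built from codes. For Theorem \ref{thm:multi} we use Reed--Solomon codes, which amounts to using the Wenger graphs, whose spectrum was found in \cite{CLL}. For Theorem \ref{thm:main} (c) we use algebraic geometry codes. There we borrow the counting of minimum weight words from Ashikhmin, Barg and Vl\u adu\c t \cite{ABV}, and the idea of a coset with many light words from Dumer, Micciancio and Sudan \cite{DMS}. As in Schildkraut's examples, $\kappa$ is infinite because $\lambda$ has a Galois conjugate below $-\lambda$.

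Section \ref{sec:pre} fixes notation, and Section \ref{sec:special} constructs and analyzes the graphs we need. Theorem \ref{thm:multi} is proved in Section \ref{sec:multi}, and Theorem \ref{thm:main} in Section \ref{sec:equi}.

\section{Notation and preliminaries}\label{sec:pre}
Graphs are finite and simple unless stated otherwise. We write $|G|$, $\Delta_G$ and $A_G$ for the order, maximum degree and adjacency matrix of $G$. Its eigenvalues are $\lambda_1(G)\ge\lambda_2(G)\ge\cdots$, and $m_\lambda(G)$ is the multiplicity of $\lambda$. The same notation applies to symmetric matrices. A connected graph has cyclomatic number $\ell_G=|E(G)|-|G|+1$. The all-ones vector and matrix are $\one$ and $J$.

We use the Perron--Frobenius and Cauchy interlacing theorems freely. In particular, deleting $s$ vertices does not increase $\lambda_2$ and changes each multiplicity by at most $s$.

\begin{lemma}[{\cite[Lemma 2.2]{BB}}]\label{lem:sep}
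Let $G$ be connected, and let $V_1,V_2$ be disjoint vertex sets with no edge between them. If $\lambda_1(G[V_1])>\lambda_2(G)$, then $\lambda_1(G[V_2])<\lambda_2(G)$.
\end{lemma}

Let $Q$ be a symmetric matrix indexed by $Z\sqcup W$, with $Q_{WW}$ invertible. To \emph{eliminate} $W$ is to pass to the Schur complement $S=Q_{ZZ}-Q_{ZW}Q_{WW}^{-1}Q_{WZ}$. This may be done in stages, and $S^{-1}=(Q^{-1})_{ZZ}$ when $Q$ is invertible. We need three standard facts.
\begin{itemize}
\item[(S1)] $Q$ and $S$ have the same nullity. If $Q_{WW}\succ0$, they also have the same number of negative eigenvalues.
\item[(S2)] If $Q\succeq\eta I$ with $\eta>0$, then $S\succeq\eta I$.
\item[(S3)] If $Q=xI-A_G$, then $dS/dx\succeq I$.
\end{itemize}

For $x>2$ define $\theta=\theta(x)>1$ by $x=\theta+\theta^{-1}$; note that $\theta(3/\sqrt2)=\sqrt2$. The path on $n$ vertices has characteristic polynomial
\[U_n(x)=\frac{\theta^{n+1}-\theta^{-n-1}}{\theta-\theta^{-1}}\ge\theta^n,\qquad\text{and}\qquad U_{n-1}^2-U_nU_{n-2}=1.\]
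Put $t_n=U_{n-1}/U_n$. An \emph{$n$-link} between two vertices is a path joining them through $n$ new vertices. Eliminating these from $xI-A_G$ subtracts $t_n$ from the diagonal entries at both ends, and subtracts $1/U_n$ from the entry between the ends.

\begin{defn}
An \emph{anchor} is a tree $Y$ with $\lambda_1(Y)>3/\sqrt2$, together with a leaf $y$. Put $R(x)=\det(xI-A_Y)/\det(xI-A_{Y-y})$, and let $\rho(Y)$ be the zero of $R-2/\theta$ in $(\lambda_1(Y),\infty)$.
\end{defn}

Here $R$ is obtained by eliminating $Y-y$. It is an odd function, it vanishes at $\lambda_1(Y)$, and it increases to infinity from there. So $\rho(Y)$ exists and is unique.

\section{Spectra of special graphs}\label{sec:special}
\subsection{Graphs near the threshold}
\begin{pro}\label{pro:near}
\begin{itemize}
\item[(i)] For each $\lambda<3/\sqrt2$ there is an $n$ such that, in any graph of minimum degree at least $2$, the ball of radius $n$ about any vertex of degree at least $3$ has spectral radius greater than $\lambda$.
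\item[(ii)] Suppose that $\Delta_G\le3$, and that every path or cycle starting and ending at vertices of degree $3$ has length at least $r$. Then $\lambda_1(G)\le3/\sqrt2+3\cdot2^{(1-r)/2}$.
\end{itemize}
\end{pro}
\begin{proof}
(i) The tree with three legs of length $n$ has spectral radius tending to $3/\sqrt2$ \cite[Proposition 3.1]{GL}. Three non-backtracking walks map it into the ball by a locally injective homomorphism. Closed walks at its center therefore inject into closed walks of the ball.

(ii) We may assume that $G$ is connected with a vertex of degree $3$. Take $\theta=\sqrt2$, and put $\phi=1$ at the vertices of degree $3$. On a thread of length $s$ between such vertices, give the $j$-th vertex the value $(\theta^{-j}+\theta^{j-s})/(1+\theta^{-s})$. On a pendant thread give it the value $\theta^{-j}$. Then $\phi>0$ and $A_G\phi\le3(\theta^{-1}+\theta^{1-r})\phi$.
\end{proof}

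\begin{pro}\label{pro:dense}
The numbers $\rho(Y)$ are dense in $(3/\sqrt2,\infty)$.
\end{pro}
\begin{proof}
Let $3/\sqrt2<x_0<\xi<x_1<x_2$. For every $\xi\ge\sqrt{2+\sqrt5}$, Shearer \cite{Shearer} constructed caterpillars $Z_1\subsetneq Z_2\subsetneq\cdots$ with $\lambda_1(Z_i)\to\xi$. Fix $i$ with $\lambda_1(Z_i)>x_0$. The union of the caterpillars contains a ray meeting $Z_i$ only at its first vertex. Let $Y_j$ consist of $Z_i$ and the first $j\ge1$ edges of the ray, and let $y$ be the last vertex.

Since $\lambda_1(Y_j)\le\xi$, the corresponding functions $R_j$ are positive for $x>\xi$. They satisfy $R_{j+1}=x-1/R_j$. An orbit of this map that starts below the fixed point $1/\theta$ does not stay positive, and one that starts above it tends to $\theta$. Hence $R_1(x_2)>R_1(x_1)\ge1/\theta(x_1)>1/\theta(x_2)$, and so $R_j(x_2)\to\theta(x_2)>2/\theta(x_2)$. Thus $x_0<\rho(Y_j)<x_2$ for large $j$.
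\end{proof}

\subsection{A substitute for the star}
From now on $h$ is a power of $2$ and $D=2^h$. A \emph{marked tree} is a complete rooted binary tree in which each leaf is marked ``open'', ``closed'', or by a nonzero vector $\xi\in\F_2^h$. For $\chi\in\F_2^h$, the tree $T[\chi]$ arises from $T$ by changing each vector mark $\xi$ to ``open'' if $\chi\cdot\xi=0$, and to ``closed'' otherwise.

\begin{lemma}\label{lem:tree}
There is a marked tree $T_h$ with $hD/2$ leaves, whose vector marks span $\F_2^h$, such that all $T_h[\chi]$ with $\chi\ne0$ are isomorphic to one marked tree $T_h^*$.
\end{lemma}
\begin{proof}
Let $T_1$ be a single vertex marked $1$. Given $T_h$, view $\F_2^{2h}$ as a plane over $\F_D$. Choose $\F_2$-linear surjections $\pi_0,\dots,\pi_D\colon\F_2^{2h}\to\F_2^h$ whose kernels are the $D+1$ lines through the origin. Take the complete binary tree with $2D$ leaves, numbered from left to right starting at $0$. At leaf $i\le D$ graft a copy of $T_h$, with each vector mark $\xi$ replaced by $\pi_i^{T}\xi$. At each other leaf graft $T_h^*$. Call the result $T_{2h}$. Its vector marks span, since the kernels have trivial intersection.

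In $T_{2h}[\chi]$, the tree grafted at leaf $i\le D$ becomes $T_h[\pi_i\chi]$. If $\chi\ne0$, then $\pi_i\chi=0$ for exactly one $i$. So one grafted tree is $T_h[0]$ and all the others are isomorphic to $T_h^*$. The automorphisms of a complete binary tree are transitive on its leaves, so the isomorphism type does not depend on $\chi$.
\end{proof}

\begin{defn}
Fix $r\ge0$ and $h\ge2$. For a marked tree $T$, form $\widehat T$ as follows. Join a new vertex, the \emph{port}, to the root, replace every edge by an $r$-link, and attach two pendant vertices to each open leaf.

The graph $\mathcal S$ consists of $D$ copies of $\widehat{T_h}$, indexed by $v\in\F_2^h$, and the following \emph{connectors}. For each leaf with a vector mark $\xi$ and each pair $\{v,v+\xi\}$, add a vertex adjacent to that leaf in the copies $v$ and $v+\xi$.
\end{defn}

The graph $\mathcal S$ is connected, since the marks span. It has maximum degree $3$, it has $D$ ports, and its order is $O((r+1)D^2\log D)$.

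\begin{pro}\label{pro:star}
The restriction of $(xI-A_{\mathcal S})^{-1}$ to the ports is $a(x)I+b(x)J$. Here $a$ and $a+Db$ are the diagonal resolvent entries at the ports of the trees $\widehat{T_h^*}$ and $\widehat{T_h[0]}$, respectively. In particular $a$ and $b$ are odd functions, and $b>0$ for $x>\lambda_1(\mathcal S)$.
\end{pro}
\begin{proof}
Eliminate the connectors and the pendant vertices at open leaves. For $\chi\in\F_2^h$, the resulting matrix preserves the functions that equal $(-1)^{\chi\cdot v}\phi$ on copy $v$. On these, the elimination subtracts $2/x$ at an open leaf, nothing at a closed leaf, and $(1+(-1)^{\chi\cdot\xi})/x$ at a leaf marked $\xi$. This is exactly the matrix obtained from $\widehat{T_h[\chi]}$ by eliminating the added pendant vertices.

Hence the character $\chi$ is an eigenvector of the port block of the resolvent, and its eigenvalue is the port entry for $\widehat{T_h[\chi]}$. By Lemma \ref{lem:tree}, this is the same for all $\chi\ne0$, which gives the form $aI+bJ$. Diagonal resolvent entries of trees are odd functions. Finally, the resolvent of a connected graph has positive entries for $x>\lambda_1$.
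\end{proof}

\subsection{From matrices to graphs}
A matrix $M$ is \emph{$D$-admissible} if it is symmetric and irreducible, with nonnegative integer entries, even diagonal, and row sums at most $D$. Regard $M$ as a multigraph, with $M_{uu}/2$ loops at $u$, and add half-edges so that all degrees equal $D$. Let $B$ be the incidence matrix. Its columns are indexed by edges and half-edges, and a loop has entry $2$. Then $BB^T=DI+M$.

\begin{defn}\label{def:G}
The graph $\Gamma(M)$ has a copy of $\mathcal S$ for each vertex $u$, whose ports are identified with the edge-ends at $u$. For each edge $e$ it has a \emph{junction} $j_e$, adjacent to the two corresponding ports. For each half-edge $e$ it has a junction $j_e$ adjacent to the corresponding port and to the port of a new copy of $\widehat{T_h^*}$.

Given an anchor $Y$ and $L\ge1$, form $G(M)$ from $\Gamma(M)$ by adding the following for each $e$:
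\begin{itemize}
\item vertices $w_e$ and $z_e$, with $r$-links from $j_e$ to $w_e$ and from $w_e$ to $z_e$;
\item a copy of $Y$, with distinguished leaf $y_e$;
\item two $L$-links from $z_e$ to $y_e$.
\end{itemize}
Write $\mathcal Y$ for the set of all $y_e$.
\end{defn}

By Proposition \ref{pro:star}, eliminating everything except the junctions from $xI-A_{\Gamma(M)}$ gives
\begin{equation}\label{eq:junction}
(x-2a)I-bB^TB.
\end{equation}

\begin{pro}\label{pro:transfer}
For each anchor $Y$ there is an $r$ with the following property. Let $M$ be $D$-admissible with $\lambda_2(M)>0$. Then $G(M)$ is connected, has maximum degree at most $\max\{3,\Delta_Y\}$, and has order $O_{Y,L}(|M|D^2\log D)$. Its second eigenvalue has the same multiplicity as that of $M$. This eigenvalue exceeds $\lambda_1(Y)$, depends only on $Y,L,D$ and $\lambda_2(M)$, and tends to $\rho(Y)$ as $L\to\infty$.
\end{pro}
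\begin{proof}
The claims about connectivity, degree and order follow from the construction. Write $G=G(M)$ and $\rho_0=\lambda_1(Y)$. Every component of $G-\mathcal Y$ is a copy of $Y-y$ or satisfies the hypothesis of Proposition \ref{pro:near} (ii). So we can fix $r$ and $\eta>0$, depending only on $Y$, with
\begin{equation}\label{eq:gap}
\lambda_1(G-\mathcal Y)\le\rho_0-\eta.
\end{equation}
Starting from \eqref{eq:junction}, eliminate the interiors of the remaining links and the copies of $Y-y$. Then eliminate the vertices $j_e$, $w_e$ and $z_e$ in turn. The resulting matrix on $\mathcal Y$ acts on the $\nu$-eigenspace of $B^TB$ as the scalar
\begin{equation}\label{eq:S}
S_\nu=R-2t_L-\frac{4}{U_L^2\,(s_3-2t_L)},
\end{equation}
where
\begin{equation}\label{eq:s}
s_1=x-2a-b\nu-t_r,\qquad s_2=x-2t_r-\frac1{U_r^2s_1},\qquad s_3=x-t_r-\frac1{U_r^2s_2}.
\end{equation}
For $x\ge\rho_0$, the pivots $s_1$, $s_2$ and $s_3-2t_L$ are at least $\eta$, by \eqref{eq:gap} and (S2). Hence $S_\nu(x)$ is strictly decreasing in $\nu$, and $S_\nu(\rho_0)<0$. By (S3), $S_\nu$ has a unique zero $\Phi(\nu)$ in $(\rho_0,\infty)$, and $\Phi$ is strictly increasing.

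By (S1), the eigenvalues of $G$ above $\rho_0$ are the numbers $\Phi(\nu)$, with the multiplicities of the eigenvalues $\nu$ of $B^TB$. The nonzero eigenvalues of $B^TB$ are those of $DI+M$. So $\lambda_2(G)=\Phi(D+\lambda_2(M))$, with the required multiplicity. Finally, $S_\nu\to R-2/\theta$ uniformly on $[\rho_0,\infty)$ as $L\to\infty$, and therefore $\Phi(\nu)\to\rho(Y)$.
\end{proof}

\section{Proof of Theorem \ref{thm:multi}}\label{sec:multi}
\subsection{Below the threshold}
\begin{lemma}\label{lem:cyc}
If $G$ is connected, $\Delta_G\le4$ and $\lambda_2(G)<3/\sqrt2$, then $\ell_G\le272$.
\end{lemma}
\begin{proof}
Assume $\ell=\ell_G\ge2$. Delete leaves repeatedly to obtain an induced subgraph $G'$ of minimum degree at least $2$. Suppressing its vertices of degree $2$ gives a multigraph of minimum degree at least $3$, with $n\le2(\ell-1)$ vertices. Take a breadth-first spanning tree of this multigraph, and put $s=\lceil\log_2n\rceil+1$.

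At least two non-tree edges have an end at depth less than $s$. Otherwise, since the root has at least three edge-ends, some branch at the root has no end of a non-tree edge at depth less than $s$. That branch has at least $2^{s-1}\ge n$ vertices at depth $s$, which is impossible.

Take two such edges together with the tree paths from their ends to the root, and delete leaves repeatedly. This yields a connected subgraph $H\subseteq G'$ of minimum degree $2$ with $\ell_H=2$. It contains at most $4s+1$ vertices of $G'$-degree at least $3$. Let $Z$ consist of $V(H)$ and its neighbors in $G'$. Then $Z$ contains at most $3(4s+1)$ vertices of $G'$-degree at least $3$.

By Proposition \ref{pro:near} (i), a connected graph of cyclomatic number at least $2$ has spectral radius at least $3/\sqrt2$. So Lemma \ref{lem:sep} shows that each component of $G'-Z$ has at most one cycle. Thus $G'-Z$ has no more edges than vertices, while $G'[Z]$ has at least $|Z|+1$ edges. Counting the edges that meet $Z$ gives
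\[\ell-1=|E(G')|-|G'|\le\sum_{v\in Z}\deg_{G'}(v)-(|Z|+1)-|Z|.\]
Hence $\ell\le\sum_{v\in Z}(\deg_{G'}(v)-2)\le6(4s+1)\le24\log_2\ell+78$, which forces $\ell\le272$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi} (a)]
Put $\lambda=\lambda_2(G)$. Since $3/\sqrt2$ is not an algebraic integer, $\lambda<3/\sqrt2$.

Case 1: $\Delta\ge5$. Then $G$ contains the star $K_{1,5}$, whose spectral radius is $\sqrt5>\lambda$. Delete it and its neighbors, at most $6\Delta$ vertices in all. By Lemma \ref{lem:sep}, $\lambda$ is not an eigenvalue of what remains, so $m_\lambda(G)\le6\Delta$.

Case 2: $\Delta\le4$. Delete at most $\ell_G$ vertices to leave a forest. By Lemma \ref{lem:sep}, any two of its subtrees with spectral radius above $\lambda$ meet or are adjacent. By the Helly property of subtrees, their closed neighborhoods have a common vertex. Deleting this vertex and its neighbors destroys all such subtrees.

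We have deleted at most $\ell_G+5$ vertices, leaving at most $4(\ell_G+5)$ components. Each has spectral radius at most $\lambda$, so $\lambda$ has multiplicity at most one in each. Lemma \ref{lem:cyc} gives $m_\lambda(G)\le5(\ell_G+5)<1400$.
\end{proof}

\subsection{Above the threshold}
Let $q=2^{2^j}$, $D=q^2$ and $1\le k<q$. Define a matrix $M_{q,k}$, indexed by $\F_q^{k+1}$, by
\[(M_{q,k})_{uv}=\#\{(c,t)\in\F_q^2:\ u-v=c(1,t,\dots,t^k)\}.\]
The additive characters of $\F_q^{k+1}$ correspond to polynomials $f$ of degree at most $k$. The eigenvalue of $f$ is
\[\sum_{c,t}(-1)^{\Tr(cf(t))}=q\cdot\#\{t\in\F_q:f(t)=0\}.\]
So the row sum $D$ is a simple eigenvalue, $M_{q,k}$ is $D$-admissible, and
\begin{equation}\label{eq:RS}
\lambda_2(M_{q,k})=qk\quad\text{has multiplicity}\quad(q-1)\binom qk\ge(q/k)^k.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:multi} (c)]
Take a deep binary tree as the anchor, and $L=1$. By Proposition \ref{pro:transfer}, $G(M_{q,k})$ has maximum degree $3$ and at most $C_0q^{k+6}$ vertices, with $C_0$ absolute. Choose $q$ with $\log q$ within a factor $2$ of $\sqrt{\log n\log\log n}$. Let $k$ be maximal with $C_0q^{k+6}\le n$. The multiplicity in \eqref{eq:RS} is then at least $n/(C_0q^7k^k)$, and $k\log k=O(\sqrt{\log n\log\log n})$.
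\end{proof}

Here the eigenvalue varies with $n$. To hold it fixed, we correct the diagonal at the junctions by electrical networks.

\begin{lemma}\label{lem:res}
For integers $u\ge1$ and $v\ge4u$, there is a network of at most $uv$ unit resistors with effective conductance $u/v$ between a terminal and the ground. The terminal has degree $1$, the other vertices apart from the ground have degree at most $3$, and the network stays connected when the ground is deleted.
\end{lemma}
\begin{proof}
For $u=1$ take a path of length $v$. For $u\ge2$ take one edge, followed by the networks for $(\lfloor u/2\rfloor,v-u)$ and $(\lceil u/2\rceil,v-u)$ in parallel. These exist by induction, since $v-u\ge3u\ge4\lceil u/2\rceil$. The number of edges is at most $1+u(v-u)\le uv$.
\end{proof}

The \emph{height} of a rational number is the logarithm of the larger of its numerator and denominator, in absolute value and in lowest terms.

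\begin{lemma}\label{lem:height}
For $r=0$, the numbers $a(4)$ and $b(4)$ have height $D^{o(1)}$.
\end{lemma}
\begin{proof}
Evaluate a marked tree without vector marks as follows. A closed leaf has value $1/4$, an open leaf has value $2/7$, and a vertex whose children have values $g',g''$ has value $1/(4-g'-g'')$. If the root has value $g$, the port entry at $x=4$ is $1/(4-g)$. The height at a vertex is at most $O(1)$ plus the sum of the heights at its children. If $g'=g''$, it is at most $O(1)$ plus the height of $g'$.

Let $H_h$ be the larger of the heights of the root values of $T_h[0]$ and $T_h^*$. In both $T_{2h}[0]$ and $T_{2h}^*$, up to isomorphism, the grafted copies of $T_h[0]$ occupy an initial segment of the $2D$ positions. A vertex whose descendant positions are all of one kind has height at most $H_h+O(h)$. Each of the $h+1$ levels above the positions has at most one other vertex. Thus $H_{2h}=O(h(H_h+h))$, and so $H_h\le h^{O(\log h)}=D^{o(1)}$. Now apply Proposition \ref{pro:star}.
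\end{proof}

\begin{pro}\label{pro:fixed}
For every large $n$ there is a $16$-admissible matrix of order at most $n$ whose second largest eigenvalue is $10$, with multiplicity $n^{1-o(1)}$.
\end{pro}
\begin{proof}
Take $\Gamma=\Gamma(M_{q,k})$ with $r=0$. Put $a=a(4)$, $b=b(4)$ and $\nu=D+qk$. Since $\lambda_1(\mathcal S)\le3$, we have $0<2a+b\nu\le2(a+Db)\le2$. So we can write
\[2a+b\nu-4=z+4c,\qquad z\in\{-4,-3\},\quad c\in\mathbb Q\cap(0,1/4].\]
Attach four networks of conductance $c$ to each junction, with the junction as their terminal. Let $Q$ be the sum of $4I-A_\Gamma$, the Laplacians of these networks with the ground deleted, and the diagonal matrix with entry $z$ at each junction.

The block of $Q$ outside the junctions is positive definite. By \eqref{eq:junction}, eliminating it gives $b(\nu I-B^TB)$. Thus $Q$ has exactly one negative eigenvalue, and its nullity is the multiplicity in \eqref{eq:RS}. The diagonal entries of $Q$ are integers at most $5$. The matrix $M=2(5I-Q)$ has row sums at most $14$, so it is $16$-admissible, and $\lambda_2(M)=10$ has that same multiplicity.

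By Lemmas \ref{lem:res} and \ref{lem:height}, $|M|\le q^k\exp(q^{o(1)})$, uniformly in $k$. Fix $K>1$ and choose $q$ with $(\log n)^K\le q<(\log n)^{2K}$. Let $k$ be maximal such that this bound on $|M|$ is at most $n$. Then $q^k=n^{1-o(1)}$ and $k\le\log n\le q^{1/K}$, so $(q/k)^k\ge n^{1-1/K-o(1)}$. As $K$ is arbitrary, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:multi} (b)]
Fix $Y$ and $L$, and apply Proposition \ref{pro:transfer} to the matrices of Proposition \ref{pro:fixed}. The order grows by a bounded factor, and $\lambda=\lambda_2(G(M))$ does not depend on $M$. Since $\lambda>\lambda_1(Y)\ge\sqrt{\Delta_Y}$ and $\lambda^2>3$, the maximum degree is at most $\lambda^2$. As $L\to\infty$ we have $\lambda\to\rho(Y)$, so Proposition \ref{pro:dense} gives the density.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:equi}
We use two known results. The degree bound in the first is from \cite{BB}; see also \cite[Section 5]{GL}.

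\begin{lemma}[\cite{JTYZZ,BB}]\label{lem:equi}
There are $N$ equiangular lines in $\mathbb R^d$ with angle $\arccos\alpha$ if and only if, for some graph $G$ of order $N$, the matrix $\lambda I-A_G+\frac12J$ is positive semidefinite of rank at most $d$. In that case $G$ can be chosen with $\Delta_G\le6/\alpha^4$.
\end{lemma}

\begin{pro}[{\cite[Proposition 3.2]{JTYZZ}}]\label{pro:lower}
Always $N_\alpha(d)\ge d$. If $\kappa<\infty$, then $N_\alpha(d)\ge\lfloor\frac{(d-1)\kappa}{\kappa-1}\rfloor$.
\end{pro}

Since $J$ has rank one, any graph $G$ as in Lemma \ref{lem:equi} satisfies
\begin{equation}\label{eq:rank}
\lambda_2(G)\le\lambda\qquad\text{and}\qquad N\le d+1+m_\lambda(G).
\end{equation}

\subsection{Below the threshold}
\begin{proof}[Proof of Theorem \ref{thm:main} (a) and (b)]
We follow the reduction in \cite{JTYZZ}. Let $N=N_\alpha(d)$, take $G$ from Lemma \ref{lem:equi}, and put $Q=\lambda I-A_G+\frac12J$. We have $\Delta_G\le6(1+3\sqrt2)^4<4533$.

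Case 1: $\lambda_1(G)<\lambda$. Then $Q\succ0$, so $N\le d$.

Case 2: $\lambda_1(G)=\lambda$, which requires $\kappa<\infty$. If $j$ components have spectral radius $\lambda$, then $j\le N/\kappa$. Also $\ker Q=\ker(\lambda I-A_G)\cap\one^\perp$ has dimension $j-1$. Hence $N\le d-1+N/\kappa$, that is, $N\le\frac{(d-1)\kappa}{\kappa-1}$.

Case 3: a component $G_1$ has $\lambda_1(G_1)>\lambda$. Every other component has spectral radius below $\lambda$. Otherwise $Q$ would be negative on a combination of two Perron vectors orthogonal to $\one$. So $m_\lambda(G)=m_\lambda(G_1)$. By \eqref{eq:rank} and Theorem \ref{thm:multi} (a), $N\le d+1+6\cdot4532<d+28000$.

If $d\ge30000\kappa$, then $\lfloor\frac{(d-1)\kappa}{\kappa-1}\rfloor\ge d+29999$. With Proposition \ref{pro:lower}, this proves (a) and the first claim of (b).

For the second claim, it suffices to show that $m_\lambda(G_1)\le2$ in Case 3 when $\kappa=\infty$ and $d$ is large. We may assume that $\lambda$ is an eigenvalue, so that $\lambda+\delta<3/\sqrt2$ for some $\delta>0$.

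Suppose that $\ell_{G_1}\ge2$. By Proposition \ref{pro:near} (i), $G_1$ has a subgraph $H$ of order $O_\lambda(1)$ with $\lambda_1(H)>\lambda+\delta$. Let $f$ be a unit Perron vector of $H$. Take an independent set $Z$ of size at least $N/(\Delta_G+1)-|H|$, disjoint from $H$ and with no neighbor in $H$. The vector $f-(\one^Tf/|Z|)\one_Z$ is orthogonal to $\one$. The form $Q$ takes a value at most $-\delta+\lambda|H|/|Z|$ on it, which is negative for large $d$. Hence $\ell_{G_1}\le1$.

If $m_\lambda(G_1)\ge3$, deleting one vertex leaves a forest in which $\lambda$ has multiplicity at least $2$. Since $\kappa=\infty$, any tree with eigenvalue $\lambda$ has spectral radius above $\lambda$. As $\lambda_2(G)\le\lambda$, no induced subforest of $G$ has two components with eigenvalue $\lambda$. So $\lambda$ is a multiple eigenvalue of a single tree. By the Parter--Wiener theorem \cite{JLS}, deleting a suitable vertex from this tree leaves at least three components with eigenvalue $\lambda$, a contradiction.
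\end{proof}

\subsection{Matrices from curves}
Given an involution $u\mapsto\bar u$ of an index set, call a vector $f$ \emph{even} if $f(\bar u)=f(u)$ for all $u$, and \emph{odd} if $f(\bar u)=-f(u)$ for all $u$.

\begin{pro}\label{pro:AG}
For every $\varepsilon>0$ there are integers $0<\mu<D$ and, for all large $g$, $D$-admissible matrices $M_g$ with the following properties. The entries of $M_g$ are even, its row sums equal $D$, and it commutes with a fixed-point-free involution of its index set. Moreover:
\begin{itemize}
\item[(i)] on odd vectors, the largest eigenvalue is $\mu$, with multiplicity at least $|M_g|^{1/2-\varepsilon}$;
\item[(ii)] on even vectors, $D$ is a simple eigenvalue and all others are at most $\mu-1$;
\item[(iii)] $|M_g|\to\infty$, and $|M_{g+1}|/|M_g|$ is bounded.
\end{itemize}
\end{pro}
\begin{proof}
Fix an integer $\tau\ge4$ and a power $q$ of $4$, with $\beta:=\lfloor\sqrt q/(4\tau)\rfloor\ge2$. Put $k=\tau g$.

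\emph{Step 1: the code.} Let $N_q(g)$ be the largest number of rational points on a curve of genus $g$ over $\F_q$. By \cite[Theorem 1.2]{EHKPWZ}, for an even square $q$,
\[\liminf_{g\to\infty}\frac{N_q(g)}g\ge\frac{\sqrt q-1}{2+\log2/\log q}.\]
The right side exceeds $\sqrt q/4$. So for large $g$ there is a curve of genus $g$ carrying $k$ disjoint blocks of $\beta$ rational points each, and a further rational point $P_\infty$. We use standard facts about function fields from \cite{St}.

There are $\beta^k$ divisors consisting of one point from each block. The class number is at most $(1+\sqrt q)^{2g}\le(4q)^g$, so at least $\beta^k(4q)^{-g}$ of them lie in one class. Represent this class by a divisor $E$ whose support avoids the blocks. For $f$ in the Riemann--Roch space $\mathcal L(E)$, let $x_i(f)$ be the number of zeros of $f$ in block $i$. Call $f$ \emph{balanced} if $x_i(f)=1$ for all $i$. Our divisors give at least $\beta^k(4q)^{-g}$ balanced functions.

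Put $C=\mathcal L(E-gP_\infty)$. By Riemann--Roch, $C$ has dimension $(\tau-2)g+1$ and codimension $g$ in $\mathcal L(E)$. Writing $\E$ for the average over $i$, a degree count gives
\begin{equation}\label{eq:zeros}
\E x_i(f)\le1\quad(0\ne f\in\mathcal L(E)),\qquad\E x_i(f)\le1-1/\tau\quad(0\ne f\in C).
\end{equation}
Some coset $f_0+C$ contains at least $\beta^k(4q^2)^{-g}$ balanced functions, and it differs from $C$ by \eqref{eq:zeros}. The union $\widetilde C=C\cup(f_0+C)$ is an elementary abelian $2$-group. Let $X$ be its character group, and let $\sigma\in X$ be the character with kernel $C$.

\emph{Step 2: the matrix.} Take an expander on the vertex set $\{1,\dots,k\}$. Its degrees are bounded by an absolute constant, and its Laplacian $\mathbf L$ has spectral gap at least an absolute constant $\gamma>0$; see \cite{HLW}. Put $K=\tau(\beta^2+2)$ and $V_*=K\beta+\beta^2$, and fix an integer $W$ with $W\gamma\ge2V_*+V_*^2$. For $f\in\widetilde C$ define
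\[V_i(f)=Kx_i(f)+\sigma(f)\,x_i(f)\bigl(x_i(f)-1\bigr),\qquad\text{so that }|V_i(f)|\le V_*.\]
The indicator of $f(P)=0$ equals $q^{-1}\sum_{c\in\F_q}(-1)^{\Tr(cf(P))}$. Also $x_i(x_i-1)$ counts ordered pairs of distinct zeros in block $i$. So $q^2V_i$ is a nonnegative integer combination of elements of $X$. Let $\mathbf V_i$ be the same combination of translation matrices of $X$. It is symmetric, and it multiplies the function $e_f(\psi)=\psi(f)$ by $q^2V_i(f)$.

On the index set $X\times\{1,\dots,k\}$, put
\[M_g=c_0I+2\bigoplus_i\mathbf V_i-2q^2W\,(I\otimes\mathbf L),\qquad c_0=D-2q^2\bigl(K\beta+\beta(\beta-1)\bigr).\]
Here $D=2^h$ is independent of $g$, and so large that $c_0>0$ and the diagonal is nonnegative. The entries are even and nonnegative, and the row sums equal $D$. The involution is multiplication by $\sigma$. The subspace $e_f\otimes\mathbb R^k$ is even for $f\in C$ and odd for $f\in f_0+C$. On it, $M_g$ acts as $c_0I+2q^2(V-W\mathbf L)$, where $V=\operatorname{diag}(V_i(f))$.

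\emph{Step 3: the spectrum.} Use the inner product given by $\E$, and write a unit vector as $u=c\one+v$ with $\E v=0$. Then
\begin{equation}\label{eq:var}
\langle(V-W\mathbf L)u,u\rangle\le\E V+2\sqrt{\Var V}\,\|v\|+(2V_*-W\gamma)\|v\|^2\le\E V+\frac{\Var V}{V_*^2}.
\end{equation}

If $f\in f_0+C$, then $V_i-K=(x_i-1)(K-x_i)$, so $\Var V\le V_*^2\,\E(x_i-1)^2$. By \eqref{eq:zeros},
\[\E V=K+(K-1)(\E x_i-1)-\E(x_i-1)^2\le K-\E(x_i-1)^2.\]
So \eqref{eq:var} is at most $K$. If $f$ is balanced, then $V=KI$ and $K$ is an eigenvalue.

If $0\ne f\in C$, then $\E V\le K(1-1/\tau)+\beta^2=K-2$, so \eqref{eq:var} is at most $K-1$. If $f=0$, the constant vector gives the eigenvalue $D$ of $M_g$, and the other eigenvalues of $V-W\mathbf L$ are negative.

Put $\mu=c_0+2q^2K<D$. We have proved (ii) and the first part of (i). In particular $D$ is a simple eigenvalue, so $M_g$ is irreducible. Since $|M_g|=2kq^{(\tau-2)g+1}$, (iii) holds. Finally,
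\[\liminf_{g\to\infty}\frac{\log m_\mu(M_g)}{\log|M_g|}\ge\frac{\tau\log\beta-\log(4q^2)}{(\tau-2)\log q}.\]
As $q\to\infty$, the right side tends to $\frac12-\frac1{\tau-2}$. Taking first $\tau$ and then $q$ large completes (i).
\end{proof}

\subsection{Above the threshold}
\begin{proof}[Proof of Theorem \ref{thm:main} (c)]
Apply Proposition \ref{pro:AG} with $\varepsilon/2$. Fix an anchor $Y$, put $\rho=\rho(Y)$, and let $\rho_0,r,\eta$ be as in the proof of Proposition \ref{pro:transfer}. By Proposition \ref{pro:dense}, it is enough to find suitable values of $\lambda$ arbitrarily close to $\rho$.

\emph{Step 1: the graphs.} The multigraph of $M_g$ has no half-edges. Its involution extends to a fixed-point-free involution $e\mapsto\bar e$ of the edges, because the edges between $u$ and $\bar u$ are even in number and can be paired off. Let $p\ge r$ be even. Obtain $G_g$ from $G(M_g)$ by adding a $p$-link between $w_e$ and $w_{\bar e}$ for each pair $\{e,\bar e\}$. The degree bound and \eqref{eq:gap} remain valid.

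The involution commutes with $B^TB$, so we may use joint eigenspaces, with eigenvalues $(\nu,\sigma)$ where $\sigma=\pm1$. Formulas \eqref{eq:S} and \eqref{eq:s} hold, except that now
\[s_2=x-2t_r-\frac1{U_r^2s_1}-t_p-\frac\sigma{U_p}.\]
Write $S_{\nu,\sigma}$ for the resulting function \eqref{eq:S}, and put $\nu^*=D+\mu$. By Proposition \ref{pro:AG}, the pair $(2D,+)$ occurs once, on the constant vector. The pair $(\nu^*,-)$ occurs $m_g\ge|M_g|^{(1-\varepsilon)/2}$ times. Every other pair is $(\nu,-)$ with $\nu<\nu^*$, or $(\nu,+)$ with $\nu\le\nu^*-1$.

For $x\ge\rho_0$ the pivots of $(2D,+)$ are at least $\eta$. By monotonicity, the same holds for all $\nu\le2D$ and both signs, and $S_{\nu,\sigma}$ is strictly decreasing in $\nu$ and in $\sigma$. The function $s_1$ does not involve $p$, and $U_p\ge2^{p/2}$. So we can fix $p$, independently of $L$ and $g$, with
\[\frac2{U_p}<\frac1{U_r^2}\left(\frac1{s_1|_{\nu=\nu^*}}-\frac1{s_1|_{\nu=\nu^*-1}}\right)\quad\text{on }[\rho_0,\rho+1].\]
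Then $S_{\nu^*-1,+}>S_{\nu^*,-}$ on this interval.

Let $\lambda$ be the zero of $S_{\nu^*,-}$ in $(\rho_0,\infty)$. It does not depend on $g$, and $\lambda\to\rho$ as $L\to\infty$. Let $S$ be the matrix obtained from $\lambda I-A_{G_g}$ by eliminating all vertices outside $\mathcal Y$. For large $L$, we have shown that $S$ is positive semidefinite on $\one^\perp$, with nullity $m_g$ there. Subtracting $S_{\nu^*,-}(\lambda)=0$ from $S_{2D,+}(\lambda)$ in \eqref{eq:S} gives
\begin{equation}\label{eq:delta}
S\one=-\delta\one,\qquad0<\delta\le\frac4{\eta U_L^2}\le\frac{4}{\eta\,2^L}.
\end{equation}

\emph{Step 2: a conjugate below $-\lambda$.} The functions $a,b,R,t_n$ are odd, while $U_p$ and all $U_n^2$ are even. Hence $S_{\nu,\sigma}(-x)=-S_{\nu,-\sigma}(x)$. Since $S_{\nu^*,+}(\lambda)<0$, the function $S_{\nu^*,+}$ has a zero $\lambda'>\lambda$, and $\lambda'\to\rho$ as $L\to\infty$. So $-\lambda'$ is a zero of $S_{\nu^*,-}$, and by (S1) it is an eigenvalue of $G_g$. We claim that $\lambda$ and $-\lambda'$ are Galois conjugates when $L=2^j-1$ is large.

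For either sign $\sigma$, and with $s=s_3$,
\begin{align}
(s-2t_L)U_LS_{\nu^*,\sigma}&=RsU_L-2(R+s)U_{L-1}+4U_{L-2}\label{eq:F}\\
&=\frac{\theta^{L+1}(R-2/\theta)(s-2/\theta)-\theta^{-L-1}(R-2\theta)(s-2\theta)}{\theta-\theta^{-1}}.\notag
\end{align}
At $x=\rho$ the first product vanishes. The second does not, because $R,s\le x<2\theta$. Thus $\lambda\ne\rho$ and $\lambda'\ne\rho$.

Now take $\sigma=-1$. The functions $a$ and $b$ are resolvent entries of graphs, so they are quotients of integer polynomials with monic denominators. Each $s_i$ is $x+O(1/x)$ at infinity. Hence $R=P_1/P_2$ and $s=P_3/P_4$ with monic integer polynomials $P_i$ that do not depend on $L$. By \eqref{eq:F}, both $\lambda$ and $-\lambda'$ are roots of the monic polynomial
\[F_L=P_1P_3U_L-2PU_{L-1}+4P_2P_4U_{L-2},\qquad P=P_1P_4+P_2P_3,\]
whose degree is $L+O(1)$.

We have $P\not\equiv0\pmod2$. Indeed, writing $s_2^\pm$ for $s_2$ at $(\nu^*,\pm)$,
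\[s(x)+s(-x)=\frac2{U_r^2U_ps_2^+s_2^-}=2x^{-2r-p-2}+\cdots.\]
Since $R$ is odd, the integer Laurent series $R+s$ has coefficient $1$ at $x^{-2r-p-2}$. And $P=(R+s)P_2P_4$ with $P_2P_4$ monic.

Define integer polynomials $C_n(x)=\theta^n+\theta^{-n}$. They satisfy $C_{2n}=C_n^2-2$ and $U_{2n-1}=U_{n-1}C_n$. So if $n$ is a power of $2$, then $C_n\equiv x^n$ and $U_{n-1}\equiv x^{n-1}$ modulo $2$. It follows that $U_L\equiv x^L\pmod2$, and that $4$ divides the coefficient of $x^i$ in $U_L=U_{(L-1)/2}C_{(L+1)/2}$ for $i<(L-1)/2$. Also $U_{L-1}(0)=\pm1$.

Let $i_0$ and $i_1$ be the orders of vanishing at $0$ of $P$ and $P_1P_3$ modulo $2$. For $L>2i_0+1$, the coefficient of $x^i$ in $F_L$ is
\begin{itemize}
\item divisible by $4$ for $i<i_0$, and congruent to $2$ modulo $4$ for $i=i_0$;
\item even for $i<L+i_1$, and odd for $i=L+i_1$.
\end{itemize}
So the segment from $(i_0,1)$ to $(L+i_1,0)$ is a side of the $2$-adic Newton polygon of $F_L$. It has no interior lattice point. Hence $F_L$ has an irreducible factor over $\mathbb Q$ of degree at least $L-i_0$.

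The complementary factor has bounded degree. Only finitely many algebraic integers of bounded degree are eigenvalues of graphs of bounded maximum degree, since all their conjugates are bounded. But $\lambda\to\rho$ and $-\lambda'\to-\rho$, and neither attains its limit. So for large $L$ both are roots of the large factor, which proves the claim. By the Perron--Frobenius theorem, $\kappa(\lambda)=\infty$.

\emph{Step 3: the lower bound.} Given a large $d$, take the largest $g$ with $|G_g|\le d$. Add isolated vertices to $G_g$ to get a graph $G$ of order $n=d+m_g$. By Proposition \ref{pro:AG} (iii), $n\le C_1L|\mathcal Y|$ with $C_1$ independent of $L$ and $d$. By \eqref{eq:delta}, we may fix $L=2^j-1$ in advance so large that $\delta\le1/4$ and $2\delta C_1L\le\eta$.

Put $Q=\lambda I-A_G$, and let $Z$ be the complement of $\mathcal Y$. Then $Q_{ZZ}\succeq\eta I$. For $\phi\in\mathbb R^{\mathcal Y}$, let $\hat\phi$ be its extension with $(Q\hat\phi)|_Z=0$. We have $\one^T\hat\phi=\omega^T\phi$, where $\omega=\one-Q_{\mathcal YZ}Q_{ZZ}^{-1}\one$. All entries of $\omega$ are at least $1$, because $Q_{ZZ}^{-1}$ has nonnegative entries.

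Moreover, $\omega$ is constant. To see this, group the vertices of $G$ by their position in the construction. That is, forget the indices $u$, $v$ and $e$, identify the two $L$-links, and identify mirror positions on the $p$-links. This partition is equitable, and $\mathcal Y$ is one of its cells.

Write an arbitrary vector as $f=\hat\phi+\psi$ with $\psi$ supported on $Z$. Then
\[(\one^T\phi)^2\le(\one^T\hat\phi)^2\le2(\one^Tf)^2+2n\|\psi\|^2,\]
and therefore
\[f^TQf=\phi^TS\phi+\psi^TQ\psi\ge-\frac\delta{|\mathcal Y|}(\one^T\phi)^2+\eta\|\psi\|^2\ge-\frac12(\one^Tf)^2.\]
So $Q+\frac12J\succeq0$. If $\phi\in\ker S$, then $\one^T\phi=0$, so $\hat\phi\in\ker(Q+\frac12J)$. The rank is thus at most $n-m_g=d$. Lemma \ref{lem:equi} gives $N_\alpha(d)\ge d+m_g$. Since $|M_g|=\Omega(d)$, we have $m_g\ge d^{1/2-\varepsilon}$ for large $d$.

\emph{Step 4: the upper bound.} Let $N=N_\alpha(d)$, take $G$ from Lemma \ref{lem:equi}, and put $\Delta=6/\alpha^4$. Conjugate eigenvalues have equal multiplicities, so $m:=m_\lambda(G)=m_{-\lambda'}(G)$. For odd $i$, \eqref{eq:rank} gives
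\[0\le\operatorname{tr}A_G^i\le\Delta^i+N\lambda^i-m(\lambda')^i.\]
Take the largest odd $i$ with $(\Delta/\lambda)^i\le N$. Then $m\le2N(\lambda/\lambda')^i=O(N^{1-c'})$ for some $c'=c'(\lambda)\in(0,1)$. Since $N\le d+1+m$, we conclude that $N\le d+d^{1-c'/2}$ for large $d$.
\end{proof}

\end{document}
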